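# Renorming quasi-greedy and partially greedy bases to constant one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berasategui, Berná and Lassalle proved that a basis is strong partially greedy if and only if it is quasi-greedy and conservative. For Schauder bases of spaces of nontrivial type, we show that these hypotheses give constant exactly 1 under an equivalent norm. Neither the type assumption nor the Schauder assumption can be removed. We also show that every quasi-greedy Markushevich basis of a space of nontrivial type can be renormed to have suppression constant 1, and that this fails in general Banach spaces. In arbitrary Banach spaces, we characterize the bases that can be renormed to be 1-almost greedy.

## 1. Introduction

Let $X$ be a real or complex Banach space. A *basis* is a Markushevich basis $(e_n)$ with $c:=\sup_n\max\{\|e_n\|,\|e_n^*\|\}<\infty$. We write $x_n=e_n^*(x)$, $\|x\|_\infty=\max_n|x_n|$, and $f_n=f(e_n)$ for $f\in X^*$. We identify the linear span of the basis with $c_{00}$.

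For finite $A$ and unimodular scalars $\varepsilon_n$, put
$$P_Ax=\sum_{n\in A}x_ne_n,\qquad \mathbf 1_{\varepsilon A}=\sum_{n\in A}\varepsilon_ne_n,\qquad \phi(A)=\sup_\varepsilon\|\mathbf 1_{\varepsilon A}\|.$$
By convexity, $\phi$ increases with $A$. The set $A$ is *greedy* for $x$ if $|x_n|\ge|x_k|$ whenever $n\in A$ and $k\notin A$. Consider the inequality
$$\|x-P_Ax\|\le C\|x-P_Bx\|\qquad(x\in X,\ A\text{ greedy for }x).$$
The basis is called

- *$C$-suppression quasi-greedy* if this holds for $B=\emptyset$, and *quasi-greedy* if it does so for some $C$;
- *$C$-partially greedy* if it holds for $B=[1,|A|]$;
- *$C$-strong partially greedy* if it holds for all $B=[1,k]$ with $0\le k\le|A|$;
- *$C$-almost greedy* if it holds for all $B$ with $|B|\le|A|$.

It is *conservative* if $\|\mathbf 1_A\|\le C_c\|\mathbf 1_B\|$ whenever $|A|\le|B|$ and $A<B$. It is *democratic* if this holds without the condition $A<B$. Let $\varphi(m)=\sup_{|A|\le m}\phi(A)$, and define $\varphi^*$ in the same way for $(e_n^*)$. The basis is *bidemocratic* if $\varphi(m)\varphi^*(m)\le\Delta m$ for some $\Delta$ and all $m$.

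### Previous results

Berasategui, Berná and Lassalle [7, Theorem 5.1], extending [11], proved that a basis is strong partially greedy if and only if it is quasi-greedy and conservative. They also proved that constant 1 is equivalent to an isometric condition, 1-partial symmetry for largest coefficients, or 1-PSLC [7, Theorem 4.1].

The suppression and partially greedy constants can always be reduced to 1 by an equivalent *quasi-norm* ([3], [5, Theorem 5.2]). For *norms*, the renorming problem goes back to Albiac and Wojtaszczyk [4]. After the work in [10, 12], the best results I know are the following.

- Albiac, Ansorena, Berasategui and Berná [2, Section 3] proved that a quasi-greedy bidemocratic basis can be renormed to be 1-almost greedy, provided $\varphi$ has the lower regularity property: $\varphi(rm)\ge2\varphi(m)$ for some $r$ and all $m$.
- Marcos and Ansorena [13] obtained 1-greedy renormings of bidemocratic unconditional bases.

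Both results require democracy, which quasi-greedy and partially greedy bases need not have.

### New results

Below, "renormed" always refers to an equivalent norm.

**Theorem A.** *Let $X$ have nontrivial Rademacher type.*

1. *Every quasi-greedy basis of $X$ can be renormed to be 1-suppression quasi-greedy.*
2. *A Schauder basis of $X$ is quasi-greedy and conservative if and only if it can be renormed to be 1-strong partially greedy (equivalently, 1-PSLC).*

So for these bases the isomorphic and isometric conditions of [7] describe the same class, up to renorming.

**Theorem B.** *A basis of an arbitrary Banach space can be renormed to be 1-almost greedy if and only if it is quasi-greedy and bidemocratic.*

This removes the regularity hypothesis of [2], does not assume unconditionality, and includes the converse. I have not had access to the full text of [13], and I claim no novelty for the unconditional case of Theorem B.

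**Theorem C.** *Neither hypothesis of Theorem A can be removed.*

1. *There is an almost greedy Schauder basis that cannot be renormed to be 1-suppression quasi-greedy. In particular, it cannot be renormed to be 1-strong partially greedy.*
2. *There is a strong partially greedy Markushevich basis of a superreflexive space that cannot be renormed to be 1-strong partially greedy.*

Finally, we answer the question in [7, Section 5].

**Theorem D.** *Hilbert space has a partially greedy Markushevich basis that is not strong partially greedy.*

## 2. Elementary moves

Let $y\in c_{00}$ and let $j\ne k$ lie outside $\operatorname{supp}y$. Let $|u|=|v|=s>0$ with $s\ge\|y\|_\infty$. We consider three kinds of *moves $x\to x'$ of height $s$*:

- **(Q)** $y\to y+ve_k$;
- **(P)** $y+ue_j\to y+ve_k$, where $j<\{k\}\cup\operatorname{supp}y$;
- **(A)** $y+ue_j\to y+ve_k$, with no order restriction.

For every move,
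$$\|x\|_\infty\le\|x'\|_\infty=s,\qquad \|x-x'\|\le2cs.\tag{1}$$
A function $N$ *respects* a kind of move if $N(x)\le N(x')$ for all moves of that kind.

The next two lemmas are known (see [1, 6, 7]); we include the short proofs. Let $T_tx$ be obtained from $x$ by replacing each coefficient of modulus greater than $t$ with $t\operatorname{sgn}x_n$. Then
$$T_tx=\int_0^1\big(x-P_{\{n:|x_n|>t/\theta\}}x\big)\,d\theta.\tag{2}$$

**Lemma 1.** *Let $N$ be an equivalent norm. With respect to $N$, the basis is*

- *1-suppression quasi-greedy if and only if $N$ respects (Q);*
- *1-strong partially greedy if and only if $N$ respects (Q) and (P);*
- *1-almost greedy if and only if $N$ respects (Q) and (A).*

*Proof.* The necessity of (Q) is clear. For (A), use $x=y+ue_j+ve_k$, $A=\{k\}$ and $B=\{j\}$. For (P), add $s\mathbf 1_{[1,j-1]}$ to this $x$ and add $[1,j-1]$ to both sets.

For sufficiency, first note that the inequalities for moves extend to $y\in X$. Indeed, approximate $y$ from $c_{00}$, delete the finitely many coordinates required to vanish, and multiply by factors tending to 1.

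If $N$ respects (Q), restoring the coordinates of a greedy set in increasing order of modulus gives $N(x-P_Ax)\le N(x)$. By (2), $N(T_tx)\le N(x)$.

For the other two assertions, we may assume $t=\min_A|x_n|>0$. Put $y=x-P_{A\cup B}x$. Then $x-P_Ax$ is a convex combination of vectors $y+t\mathbf 1_{\varepsilon(B\setminus A)}$. In each of these, move the coordinates of $B\setminus A$, in increasing order, into $A\setminus B$. Fill the rest of $A\setminus B$ by (Q), always using the signs of $x$. The result is $T_t(x-P_Bx)$. If $B$ is an initial interval, all the relocations are (P)-moves. Hence $N(x-P_Ax)\le N(x-P_Bx)$. ∎

**Lemma 2.** *Let the basis be $C_q$-suppression quasi-greedy and put $C_1=4C_q(1+C_q)$. If $|x_n|\ge t>0$ on $A$, then $t\phi(A)\le C_1\|x\|$.*

*Proof.* Let $\varepsilon_n=\operatorname{sgn}x_n$. Every $B\subset A$ is greedy for $T_tx$, so (2) gives $t\|\mathbf 1_{\varepsilon B}\|\le(1+C_q)C_q\|x\|$. Every signed sum over $A$ lies in four times the absolutely convex hull of these vectors $\mathbf 1_{\varepsilon B}$. ∎

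## 3. A general renorming theorem

A *weight scale* is a family $(W_\lambda)_{\lambda>0}$, where each $W_\lambda$ is a bounded set of nonnegative sequences in $\ell_\infty$, such that for some $M>0$ and all $\lambda>0$:

- **(W1)** $\displaystyle\sum_{|x_n|>M/\lambda}w_n|x_n|\le M$ for all $w\in W_\lambda$ and all $x\in c_{00}$ with $\|x\|\le1$;
- **(W2)** for every $f\in B_{X^*}$ there is $w\in W_\lambda$ with $\sum_n(|f_n|-w_n)_+\le\lambda$.

The scale is *shiftable* if, for all $w\in W_\lambda$ and $j<k$, the following sequence also belongs to $W_\lambda$:
$$w'_n=0\ \ (n\le j),\qquad w'_k=\max\{w_j,w_k\},\qquad w'_n=w_n\ \text{ otherwise}.\tag{3}$$

**Proposition 3.** *If a quasi-greedy basis has a weight scale, then there is an equivalent norm $N$ that respects (Q). Moreover:*

- *$N$ respects (P) if the scale is shiftable and $\|I-P_{[1,j]}\|\le1$ for all $j$;*
- *$N$ respects (A) if all the weights are constant sequences.*

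For each $\lambda$ we build a seminorm $H_\lambda$ that differs from the norm by $O(\lambda\|x\|_\infty)$. It respects a move unless a lattice seminorm $K_\lambda$ is large. In that case, passing from $\lambda$ to $12\lambda$ gains enough to cover the loss. Adding a large lattice term is an idea also used in [2, 10], and $K_\lambda$ is a variant of Peetre's $K$-functional.

*Proof.* **Step 1: the seminorms.** Let $\mathcal P_\lambda$ consist of the pairs $(g,w)$ such that $w\in W_\lambda$, $|g_n|\le w_n$ for all $n$, and
$$\sum_n|g_n-f_n|\le\lambda\quad\text{for some }f\in B_{X^*}.$$
For $x\in c_{00}$ and $t\ge0$, write $g(x)=\sum_ng_nx_n$ and define
$$\begin{aligned}
L_\lambda(x)&=\sup_{(g,w)\in\mathcal P_\lambda}|g(x)|,\\
\Phi_\lambda(x,t)&=\sup_{(g,w)\in\mathcal P_\lambda}\sum_n\max\{\operatorname{Re}(g_nx_n),\,2w_n(|x_n|-t)\},\\
\Psi_\lambda(x,t)&=\sup_{w\in W_\lambda}\sum_nw_n(|x_n|-t)_+ .
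\end{aligned}$$
Coordinates with $x_n=0$ contribute zero to these sums. Put
$$H_\lambda(x)=\inf_{t\ge0}\,[\lambda t+\Phi_\lambda(x,t)],\qquad K_\lambda(x)=\inf_{t\ge0}\,[\lambda t+\Psi_\lambda(x,t)].$$

The functions $\Phi_\lambda$ and $\Psi_\lambda$ are jointly convex and positively homogeneous in $(x,t)$. The set $\mathcal P_\lambda$ is invariant under multiplication of $g$ by unimodular scalars. It follows that $H_\lambda$ and $K_\lambda$ are seminorms and that
$$\Phi_\lambda(x,t)\ge L_\lambda(x).\tag{4}$$

**Step 2: estimates.** By (W2), truncating the coefficients of any $f\in B_{X^*}$ produces a pair in $\mathcal P_\lambda$ with $\sum|g_n-f_n|\le\lambda$. Therefore
$$\big|L_\lambda(x)-\|x\|\big|\le\lambda\|x\|_\infty.\tag{5}$$
Since $|g_n|\le w_n$,
$$\max\{\operatorname{Re}(g_nx_n),2w_n(|x_n|-t)\}\le\operatorname{Re}(g_nx_n)+3w_n(|x_n|-2t/3)_+.$$
Using this, (4), and the choice $t=\|x\|_\infty$ in $K_\lambda$, we get
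$$L_\lambda\le H_\lambda\le L_\lambda+3K_\lambda,\qquad K_\lambda(x)\le\lambda\|x\|_\infty.\tag{6}$$

Suppose $\|x\|\le1$. Taking $t=M/\lambda$ and using (W1) gives $K_\lambda(x)\le2M$. The set $A=\{n:|x_n|>M/\lambda\}$ is greedy. So, for $(g,w)\in\mathcal P_\lambda$ and a corresponding $f$,
$$|g(x)|\le|g(P_Ax)|+|f(x-P_Ax)|+|(g-f)(x-P_Ax)|\le M+C_q+M.$$

Define
$$F_\lambda=H_\lambda+216\,K_{\lambda/12},\qquad N(x)=c\|x\|_\infty+\sup_{\lambda\ge c}F_\lambda(x).$$
The estimates above, with $\lambda=c$ for the lower bound, give
$$\|x\|\le N(x)\le(c^2+C_q+440M)\|x\|.$$
Thus $N$ extends to an equivalent norm on $X$.

**Step 3: moves at a fixed $t$.** Let $x\to x'$ be a move of height $s$, of a kind covered by the hypotheses. We claim that
$$\Psi_\lambda(x,t)\le\Psi_\lambda(x',t)\quad(t\ge0),\qquad \Phi_\lambda(x,t)\le\Phi_\lambda(x',t)\quad(0\le t\le s/2).\tag{7}$$

If $|x_n|=s$ and $t\le s/2$, then $2w_n(s-t)\ge w_ns\ge|g_nx_n|$. So the $n$th term in $\Phi_\lambda$ equals $2w_n(s-t)$. This is nonnegative and depends neither on $g_n$ nor on the sign of $x_n$. The corresponding term in $\Psi_\lambda$ is $w_n(s-t)_+$ for every $t$. This proves (7) for (Q), and for (A) when the weights are constant.

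For (P), replace $w$ by the weight $w'$ in (3), and $g$ by its restriction $g'$ to $(j,\infty)$. The functional $f\circ(I-P_{[1,j]})\in B_{X^*}$ shows that $(g',w')\in\mathcal P_\lambda$. The terms on $\operatorname{supp}y$ are unchanged, and $w'_k\ge w_j$. This proves (7).

In particular, $K_\lambda(x)\le K_\lambda(x')$ for every $\lambda$.

**Step 4: conclusion.** Fix $\lambda\ge c$.

Suppose first that $K_\lambda(x')<\lambda s/6$. For $t\ge s/2$, (6) and (4) give
$$H_\lambda(x')<L_\lambda(x')+\lambda s/2\le\lambda t+\Phi_\lambda(x',t).$$
So the infimum defining $H_\lambda(x')$ may be restricted to $t\le s/2$. By (7), $H_\lambda(x)\le H_\lambda(x')$, and hence $F_\lambda(x)\le F_\lambda(x')$.

Suppose instead that $K_\lambda(x')\ge\lambda s/6$. By (5), (6) and (1),
$$F_\lambda(x)\le\|x\|+(1+3+18)\lambda s\le\|x'\|+24\lambda s,$$
while
$$F_{12\lambda}(x')\ge\|x'\|-12\lambda s+216K_\lambda(x')\ge\|x'\|+24\lambda s.$$

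In both cases $F_\lambda(x)\le\sup_{\mu\ge c}F_\mu(x')$. Since $\|x\|_\infty\le\|x'\|_\infty$, we obtain $N(x)\le N(x')$. ∎

## 4. Proof of Theorem A

Let $X$ have type $p>1$ and let the basis be quasi-greedy. For disjoint finite sets $A_1,\dots,A_r$, Lemma 2 gives $\phi(\bigcup A_i)\le C_1\|\sum\pm\mathbf 1_{A_i}\|$ for every choice of signs. Averaging over the signs, we find a constant $U$ such that
$$\phi\Big(\bigcup_iA_i\Big)^p\le U\sum_i\phi(A_i)^p.\tag{8}$$
Write $w(A)=\sum_{n\in A}w_n$.

**Lemma 4.** *Let $\psi$ be a function on finite sets with $\phi\le\psi\le C_2\phi$. Then*
$$W_\lambda=\{w\ge0:\ w(A)\le U\lambda^{1-p}\psi(A)^p\text{ for all finite }A\}$$
*is a weight scale.*

*Proof.* Testing on singletons shows that $W_\lambda$ is bounded.

Let $w\in W_\lambda$, $\|x\|\le1$ and $A_t=\{n:|x_n|>t\}$. By Lemma 2, $w(A_t)\le C_3\lambda^{1-p}t^{-p}$, where $C_3=U(C_1C_2)^p$. Hence
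$$\sum_{|x_n|>1/\lambda}w_n|x_n|=\frac{w(A_{1/\lambda})}{\lambda}+\int_{1/\lambda}^\infty w(A_t)\,dt\le\frac{pC_3}{p-1}.$$
This gives (W1) with $M=\max\{1,pC_3/(p-1)\}$.

For (W2) we use the exhaustion argument from Nikishin's factorization theorem (see [14, III.H]). Let $f\in B_{X^*}$ and $\mu(A)=\sum_A|f_n|$, so that $\mu(A)\le\phi(A)$ for finite $A$. Call a finite set $A$ *bad* if $\mu(A)>U\lambda^{1-p}\phi(A)^p$.

Let $E$ be the union of a maximal disjoint family of bad sets. If $E'$ is the union of finitely many members of the family, then (8) gives
$$\mu(E')^p\le\phi(E')^p\le\lambda^{p-1}\mu(E').$$
Hence $\mu(E)\le\lambda$. Put $w_n=|f_n|$ off $E$ and $w_n=0$ on $E$. By maximality, no set $A\setminus E$ is bad, so $w\in W_\lambda$. This proves (W2). ∎

Part 1 follows from Proposition 3 with $\psi=\phi$.

In part 2, the "if" direction is [7, Theorem 5.1]. Conversely, let the basis be Schauder, quasi-greedy and conservative. First replace the norm by $\sup_{j\ge0}\|x-P_{[1,j]}x\|$, so that $\|I-P_{[1,j]}\|\le1$ for all $j$. It remains to find a shiftable scale.

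Call a pair $(B,n)$, with $n\ge0$, *admissible for $A$* if
$$B\cap(n,\infty)\subset A,\qquad |B|\le|A\cap(n,\infty)|.$$
Let $\psi(A)$ be the supremum of $\phi(B)$ over the admissible pairs. Then $\psi$ increases with $A$, and $\psi\ge\phi$ because $(A,0)$ is admissible. For an admissible pair, Lemma 2 and conservativeness give
$$\phi(B)\le\phi(B\cap(n,\infty))+\phi(B\cap[1,n])\le(1+C_1C_c)\phi(A).$$
So Lemma 4 applies to $\psi$.

We claim that
$$\psi(D\cup\{j\})\le\psi(D\cup\{k\})\qquad\text{if }k\notin D\text{ and }j<D\cup\{k\}.\tag{9}$$
Let $(B,n)$ be admissible for $D\cup\{j\}$. If $n\ge j$, it is also admissible for $D\cup\{k\}$. If $n<j$, then $B\cap(j,\infty)\subset D$ and $|B|\le|D|+1$, so $(B,j)$ is admissible for $D\cup\{k\}$. This proves (9).

Now let $w\in W_\lambda$ and let $w'$ be given by (3). Since $\psi$ is increasing, it suffices to check the inequality defining $W_\lambda$ on sets $A>j$. If $k\notin A$ or $w_j\le w_k$, then $w'(A)=w(A)$. Otherwise $w'(A)=w((A\setminus\{k\})\cup\{j\})$, and (9) applies.

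The scale is therefore shiftable. Proposition 3 and Lemma 1 complete the proof. ∎

## 5. Proof of Theorem B

**Sufficiency.** Suppose $\varphi(m)\varphi^*(m)\le\Delta m$ for all $m$. Let $W_\lambda$ consist of the single constant sequence with value
$$\gamma=\sup_m\frac{(\varphi(m)-\lambda)_+}{m}.$$
For $f\in B_{X^*}$ and finite $A$, we have $\sum_A(|f_n|-\gamma)\le\varphi(|A|)-\gamma|A|\le\lambda$. This is (W2).

Let $\|x\|\le1$, and suppose $A=\{n:|x_n|>\Delta/\lambda\}$ has $r\ge1$ elements. Then
$$\frac{r\Delta}{\lambda}<\sum_A|x_n|\le\varphi^*(r)\le\frac{r\Delta}{\varphi(r)},$$
so $\varphi(r)<\lambda$. Only integers $m>r$ contribute to $\gamma$, and therefore
$$\gamma\sum_A|x_n|\le\sup_{m>r}\frac{\varphi(m)\varphi^*(r)}m\le\Delta.$$
This is (W1) with $M=\Delta$. Now apply Proposition 3 and Lemma 1.

**Necessity.** Both properties are invariant under renorming, so assume the basis is 1-almost greedy. It is then quasi-greedy. By Lemma 1, $\|\mathbf 1_{\varepsilon A}\|=\varphi(|A|)$ for all $A$ and $\varepsilon$. Put $d_m=\varphi(m)-\varphi(m-1)\ge0$.

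Let $\|x\|\le1$. Let $a_1\ge a_2\ge\cdots$ be the rearranged moduli of its coefficients, and put $S_m=a_1+\dots+a_m$. Choose a greedy set $A$ of size $m$ and signs with $x_k=\varepsilon_k|x_k|$ on $A$. Choose $f\in B_{X^*}$ with $f(\mathbf 1_{\varepsilon A})=\varphi(m)$. For $k\in A$,
$$\operatorname{Re}(\varepsilon_kf_k)=\varphi(m)-\operatorname{Re}f(\mathbf 1_{\varepsilon(A\setminus\{k\})})\ge d_m\ge0.$$
Consequently,
$$2\ge\|P_Ax\|\ge\sum_{k\in A}|x_k|\operatorname{Re}(\varepsilon_kf_k)\ge\max\{d_mS_m,\ a_m\varphi(m)\}.$$
It follows that
$$\varphi(m)S_m-\varphi(m-1)S_{m-1}=d_mS_m+\varphi(m-1)a_m\le4.$$
Summing gives $\varphi(m)S_m\le4m$. Taking the supremum over $x$ yields $\varphi(m)\varphi^*(m)\le4m$. ∎

## 6. Proof of Theorem C(1)

### A tree of functions

Fix an integer $q\ge2$ and put $\eta=q^{-4}$. Choose integers $d$ and $b$ with
$$(1-\eta)^d\le1/q,\qquad d/\sqrt b\le1/q.$$
Consider the rooted tree of depth $d$ in which each non-leaf has $b$ children. Denote the root by $o$ and the depth of $v$ by $|v|$. In this section, $w$ ranges over the children of $v$.

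Take a finite uniform probability space $\Omega$ carrying independent variables $\xi_v,\delta_v\in\{0,1\}$ and $\varepsilon_v\in\{\pm1\}$, indexed by the vertices. The $\xi_v$ and $\varepsilon_v$ are fair, and $\mathbb P(\delta_v=1)=\eta$. Put $R_o=\Omega$ and, for each non-leaf $v$,
$$D_v=R_v\cap\{\delta_v=1\},\qquad R_w=(R_v\setminus D_v)\cap\{\xi_w=1\},\qquad Y_v=2^{|v|}\varepsilon_v\chi_{D_v}.$$
Then $\mathbb P(R_v)=((1-\eta)/2)^{|v|}$ and $\mathbb E|Y_v|=\eta(1-\eta)^{|v|}$.

A *flow* is a family $p_v\ge0$ with $p_o=1$ and $p_v=\sum_wp_w$ for non-leaves $v$. Let
$$\mathcal Z=\Big\{\sum_{|v|<d}c_vY_v:\ |c_v|\le p_v\text{ for some flow }p\Big\}.$$
This set is compact, convex and balanced. It lies in the unit ball of $L_1$, because $\sum_vp_v\mathbb E|Y_v|\le1$.

**Lemma 5.** *For $z\in\mathcal Z$ and $t>0$, we can write $z=z'+z''$ with $z'\in\mathcal Z$ and*
$$t\,\mathbb P(z'\ne0)\le5/q,\qquad \mathbb E(|z''|-t)_+\le5/q.$$

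*Proof.* Let $z=\sum c_vY_v$ with $|c_v|\le p_v$. Put $\sigma_v=0$ at the leaves, and otherwise
$$\sigma_v^2=4^{|v|}p_v^2\delta_v+\sum_w\xi_w\sigma_w^2.$$
Then $\sigma_o^2\ge\sum_vp_v^2|Y_v|^2$.

Let $m_v=\mathbb Ee^{-\sigma_v^2/t^2}$ and $\alpha_v=\sqrt\eta\,2^{|v|}p_v/t$, so that $\sum_w\alpha_w=2\alpha_v$. We prove $m_v\ge2e^{-\alpha_v}-1$ by induction from the leaves, where it is clear. By independence,
$$m_v\ge(1-\alpha_v^2)_+\prod_w\frac{1+m_w}2\ge(1-\alpha_v^2)e^{-2\alpha_v}\ge2e^{-\alpha_v}-1.$$
The last inequality is equivalent to $(e^{\alpha_v}-1)^2\ge\alpha_v^2$.

In particular, $1-m_o\le2\alpha_o$. Since $\min\{1,u\}\le2(1-e^{-u})$ for $u\ge0$, we obtain
$$t\,\mathbb E\min\{1,\sigma_o^2/t^2\}\le4/q^2.\tag{10}$$

Let $z'$ be the sum of the terms $c_vY_v$ with $2^{|v|}|c_v|>t$, and let $z''=z-z'$. Then $\{z'\ne0\}\subset\{\sigma_o>t\}$, so (10) gives the first estimate.

Let $\tau^2=\sum|c_vY_v|^2$, summed over the terms of $z''$. Then $\tau\le\sigma_o$ and $\mathbb E\tau^2\le t\sum_vp_v\mathbb E|Y_v|\le t$. Conditionally on the variables $\xi$ and $\delta$, the second moment of $z''$ is $\tau^2$. Also $(|z''|-t)_+\le\min\{|z''|,|z''|^2/t\}$. Hence
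$$\mathbb E(|z''|-t)_+\le\mathbb E\min\{\tau,\tau^2/t\}\le qt\,\mathbb E\min\{1,\tau^2/t^2\}+\frac{\mathbb E\tau^2}{qt}\le\frac5q.$$
The middle inequality holds pointwise. It is clear for $\tau\le t$, and for $\tau>t$ it follows from the arithmetic–geometric mean inequality. ∎

### The space

Give $\Omega'=\{1,\dots,q\}\times\Omega$ the uniform probability. Let $\mathcal Z'$ be the set of functions on $\Omega'$ whose restriction to each copy of $\Omega$ belongs to $q\mathcal Z$. Let $E_q$ be the space of functions on $\Omega'$ with unit ball $B_{L_1(\Omega')}+\mathcal Z'$. Its basis is $e_\omega=|\Omega'|\chi_{\{\omega\}}$, ordered one copy after another.

The restriction of an element of $\mathcal Z'$ to part of a single copy has $L_1(\Omega')$-norm at most 1. So the basis constant is at most 2.

Let $\|x\|\le1$, and let $A$ be a greedy set with $2t:=\min_{\omega\in A}|x(\omega)|>0$. Applying Lemma 5 on each copy, with $t/q$ in place of $t$, we can write $x=z'+y+h$, where
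$$z'\in\mathcal Z',\qquad |y|\le t,\qquad \|h\|_{L_1}\le6,\qquad t\,\mathbb P(S)\le5\ \text{ for }S=\{z'\ne0\}.$$
On $A\setminus S$ we have $|h|\ge t$, so
$$t\,\mathbb P(A)\le11.\tag{11}$$
On $S\setminus A$ we have $|z'|\le3t+|h|$. Therefore
$$\|\chi_Ax-z'\|_{L_1}=\|\chi_A(y+h)-\chi_{S\setminus A}z'\|_{L_1}\le11+15+6=32,$$
and so $\|\chi_Ax\|\le32$.

Applying (11) to $x=\chi_A/\|\chi_A\|$ gives $\mathbb P(A)/22\le\|\chi_A\|\le\mathbb P(A)$ for every $A$. Equivalently, $|A|/22\le\|\mathbf 1_A\|\le|A|$.

Thus the natural basis of $X=(\bigoplus_{q\ge2}E_q)_{\ell_1}$ is Schauder, quasi-greedy and democratic. It is almost greedy, since almost greedy bases are exactly the quasi-greedy democratic ones [11, Theorem 3.3].

### No equivalent norm respects (Q)

Suppose that $\|\cdot\|\le N\le\beta\|\cdot\|$ and that $N$ respects (Q). Fix $q$, and regard a function on $\Omega$ as an element of $E_q$ by repeating it on every copy. Then $\|z\|\le1/q$ for $z\in\mathcal Z$.

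We choose a branch and signs $\theta_u$ inductively. At a vertex $v$ of the branch, put
$$x^v=\sum_{u<v}\theta_uY_u+2^{|v|-1}\chi_{R_v},$$
where $u$ runs over the proper ancestors of $v$.

Suppose $v$ is not a leaf, and put $s=2^{|v|}$. Write $x^v=y+\frac s2\chi_{D_v}$. Then $y$ vanishes on $D_v$, and $|y|\le s$. Let $D^\pm=D_v\cap\{\varepsilon_v=\pm1\}$. The vector $x^v$ is the average of the two vectors $y+s\chi_{D^\pm}$, and (Q)-moves give
$$N(y+s\chi_{D^\pm})\le N(y+s\chi_{D^\pm}-s\chi_{D^\mp})=N(y\pm Y_v).$$
So we can choose $\theta_v=\pm1$ with $N(x^v)\le N(y+\theta_vY_v)$.

With this choice,
$$\frac1b\sum_wx^w-(y+\theta_vY_v)=s\chi_{R_v\setminus D_v}\Big(\frac1b\sum_w\xi_w-\frac12\Big).$$
By independence, the right side has $L_1$-norm at most $b^{-1/2}$. Hence some child $w$ satisfies $N(x^v)\le N(x^w)+\beta b^{-1/2}$.

After $d$ steps we reach a leaf $\ell$, where $\|x^\ell\|\le1/q+(1-\eta)^d\le2/q$. Since $x^o=\frac12\chi_\Omega$,
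$$\frac1{44}\le N(x^o)\le\beta\Big(\frac2q+\frac d{\sqrt b}\Big)\le\frac{3\beta}q.$$
This is false for large $q$. ∎

## 7. Proof of Theorem C(2)

### A conservative lattice

Partition $\mathbb N$ into successive intervals $J_i=O_i\cup V_i$, with $O_i<V_i$ and $|O_i|=|V_i|=r_i$. The integers $r_i$ are chosen below. Define 1-unconditional norms on $c_{00}$ by
$$\|x\|_Z=\inf_{x=u+v}\Big[\|u\|_2+\Big(\sum_i2^i\sum_{k\in J_i}|v_k|^4\Big)^{1/4}\Big],$$
$$\|x\|_Y=\max\Big\{\|x\|_Z,\ \Big(\sum_i\|P_{O_i}x\|_Z^2\Big)^{1/2}\Big\}.$$
Note that $\|x\|_\infty\le\|x\|_Y\le\|x\|_2$.

Put $h_i(r)=\min\{r^{1/2},(2^ir)^{1/4}\}$. If $B\subset\bigcup_{l\ge i}J_l$ and $|B|=r$, then Hölder's inequality gives
$$\|x\|_Z\ge h_i(r)\Big(\frac1r\sum_{k\in B}|x_k|^2\Big)^{1/2}.\tag{12}$$
If $A\subset\bigcup_{l\le i}J_l$ and $|A|\le r$, then $\|\mathbf 1_A\|_Y\le2h_i(r)$, because $\sum_{l\le i}2^{l/2}\le4\cdot2^{i/2}$. So the unit vectors are conservative in $Y$.

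### Averaging functionals

We now add a norm on block averages, in the spirit of [9].

For each $L=1,2,\dots$, put $n=256^L$ and take the next run of $2Ln$ indices $i$. Split this run into successive sets $I_1,\dots,I_L,I_1',\dots,I_L'$, each of size $n$. Choose a power $\Lambda$ of 2 with $\Lambda^2\ge2^i$ throughout the run. For $1\le l\le L$, put
$$\lambda_l=2^l\Lambda,\qquad s_l=\frac1{\lambda_l\sqrt n},\qquad r_i=2^{-i}\lambda_l^4\quad(i\in I_l\cup I_l'),$$
$$g_l(x)=\frac{\lambda_l}{\sqrt n}\sum_{i\in I_l\cup I_l'}\frac1{r_i}\sum_{k\in O_i}x_k.$$
We suppress the dependence on $L$. Taking each $\Lambda$ large enough, we arrange that the numbers $s_l$, over all runs, are distinct powers of 2.

For $i\in I_l\cup I_l'$ we have $\|\mathbf 1_{O_i}\|_Z=h_i(r_i)=\lambda_l$. The coefficients of $g_l$ are nonnegative and sum to $2/s_l$. With (12), this gives
$$|g_l(x)|\le2\|x\|_\infty/s_l,\qquad g_l(|x|^2)\le s_l\|x\|_Y^2.\tag{13}$$

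Let $X$ be the completion of $c_{00}$ under
$$\|x\|=\max\big\{\|x\|_Y,\ \|(g_l(x))_{L,l}\|_{\ell_{3/2}}\big\}.$$
The space $Z$ is a quotient of $\ell_2\oplus\ell_4$, and $X$ embeds in $Z\oplus\ell_2(Z)\oplus\ell_{3/2}$. So $X$ is superreflexive, and in particular has nontrivial type. Each $g_l$ is finitely supported, so the natural map $X\to Y$ is injective and the coordinate functionals are total.

Suppose $x=t\mathbf 1_A$ with $t>0$ and $\|x\|_Y=1$. By (13), $|g_l(x)|\le\min\{s_l/t,2t/s_l\}$, and these bounds sum to at most 6. Hence $\|\mathbf 1_A\|\le6\|\mathbf 1_A\|_Y$. So the unit vectors form a conservative basis of $X$.

Next let $\|x\|\le1$, and let $A$ be greedy with $t=\min_A|x_k|>0$. By (13),
$$|g_l(P_Ax)|\le s_l/t\quad(s_l\le t),\qquad |g_l(x-P_Ax)|\le2t/s_l\quad(s_l>t).$$
Thus $\|P_Ax\|\le7$. The basis is quasi-greedy and conservative, hence strong partially greedy by [7, Theorem 5.1].

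### No equivalent norm respects (P)

Suppose that $\|\cdot\|\le N\le\beta\|\cdot\|$ and that $N$ respects (P). Fix $L$ and put
$$s=2s_1,\qquad y=\sum_{l=1}^Ls_l\sum_{i\in I_l'}\mathbf 1_{O_i}.$$
Since $g_l(y)=1$ for $1\le l\le L$, we have $\|y\|\ge L^{2/3}$.

Let $i\in I_l$, and let $v\in c_{00}$ be supported after $J_i$, with $\|v\|_\infty\le s$. The vector $v+2s_l\mathbf 1_{O_i}$ is a convex combination of $v\pm s\mathbf 1_{O_i}$. Each of these is carried to $v+s\mathbf 1_{V_i}$ by $r_i$ moves of kind (P). Therefore
$$N(v)\le\tfrac12N(v-2s_l\mathbf 1_{O_i})+\tfrac12N(v+s\mathbf 1_{V_i}).$$
Starting from $y$, apply this for all $i\in I_1\cup\dots\cup I_L$ in decreasing order. We get $N(y)\le\mathbb EN(y^\xi)$, where the $\xi_i\in\{0,1\}$ are independent and fair, and
$$y^\xi=y+\sum_{l=1}^L\sum_{i\in I_l}\big(-2s_l\xi_i\mathbf 1_{O_i}+(1-\xi_i)s\mathbf 1_{V_i}\big).$$

We estimate the three parts of the norm:
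$$\|y^\xi\|_Z\le s\lambda_L(4Ln)^{1/4}=2^{-L}(4L)^{1/4}\le1,$$
$$\sum_i\|P_{O_i}y^\xi\|_Z^2\le\sum_{l=1}^L2n(2s_l\lambda_l)^2=8L,$$
$$\mathbb E|g_l(y^\xi)|=\mathbb E\Big|1-\frac2n\sum_{i\in I_l}\xi_i\Big|\le n^{-1/2}\le\frac1L.$$
The functionals from other runs vanish on $y^\xi$. Hence $L^{2/3}\le\beta(\sqrt{8L}+1)$, which is false for large $L$. ∎

## 8. Proof of Theorem D

Partition $\mathbb N$ into successive intervals $I_k$ with $|I_k|=2ka_k$, where $a_k=\min I_k$. Let $c_k(x)$ be the mean of the coefficients of $x$ on $I_k$, and put
$$\|x\|^2=\sum_k\Big(\|P_{I_k}x-c_k(x)\mathbf 1_{I_k}\|_2^2+a_k|c_k(x)|^2\Big).$$
The completion of $c_{00}$ is an $\ell_2$-sum of finite-dimensional Hilbert spaces. Since $\|x\|_\infty/\sqrt2\le\|x\|\le\|x\|_2$, the unit vectors form a basis in our sense.

Suppose $y$ vanishes on $[1,m]$. Then $m|c_k(y)|^2\le\|y\|^2$ for every $k$. This is clear if $m<a_k$ or $m>\max I_k$. If $m\in I_k$, the first summand for $I_k$ is at least $(m-a_k+1)|c_k(y)|^2$, which proves it in that case. Consequently,
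$$\|P_By\|_2\le\|y\|+\sqrt m\,\sup_k|c_k(y)|\le2\|y\|\qquad(|B|\le m).$$

Let $A$ be a greedy set of size $m$ for $x$. Put $D=[1,m]$ and $y=x-P_Dx$. Since $\|P_{D\setminus A}x\|_2\le\|P_{A\setminus D}x\|_2=\|P_{A\setminus D}y\|_2$, we get
$$\|x-P_Ax\|\le\|y\|+2\|P_{A\setminus D}y\|_2\le5\|y\|.$$
So the basis is 5-partially greedy.

Finally, any set $H\subset I_k$ with $|H|=|I_k|/2$ is greedy for $\mathbf 1_{I_k}$, and
$$\|\mathbf 1_H\|^2\ge\frac{|I_k|}4=\frac k2\|\mathbf 1_{I_k}\|^2.$$
The basis is therefore not quasi-greedy, and hence not strong partially greedy. ∎
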